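\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sJ}{\mathcal J}
\newcommand{\bJ}{\mathbf J}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\bf A short proof of the heat kernel estimates for reflected\\ diffusions with jumps on inner uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim, Kumagai and Wang obtained global two-sided heat kernel estimates for reflected diffusions with tempered or finite range jumps on inner uniform domains. Their proof rests on the stability theory of non-local Dirichlet forms. We give a short analytic proof of the whole theorem, including the existence and H\"older continuity of the heat kernel. It uses only the known properties of the reflected diffusion without jumps. A single differential inequality for the logarithm of a solution yields both a logarithmic Sobolev inequality, from which the upper bounds follow, and the near diagonal lower bound, from which the continuity and the other lower bounds follow.

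\medskip
\noindent\textbf{Keywords:} heat kernel; diffusion with jumps; inner uniform domain; logarithmic Sobolev inequality

\smallskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} Primary 60J35, 60J76; Secondary 31C25, 35K08.
\end{abstract}

\section{Introduction and setup}

Consider a strongly local regular Dirichlet form $(\sE^0,\sF^0)$ on $L^2(E;m)$ that has a carr\'e du champ $\Gamma$, normalized by $\sE^0(u,v)=\int\Gamma(u,v)\,dm$. We abbreviate $\Gamma(u,u)$ to $\Gamma(u)$, and do likewise for forms. The form is assumed to be of Harnack type \cite[Chapter 2]{GS}. This means that the intrinsic metric
$$\rho_E(x,y):=\sup\{f(x)-f(y): f\in\sF^0\cap C_c(E),\ 2\Gamma(f)\le1\}$$
is finite and complete and generates the topology, and that volume doubling and the Poincar\'e inequality hold on all balls.

For a domain $D\subset E$, let $\rho(x,y)$ be the infimum of the lengths of the curves in $D$ from $x$ to $y$. We assume that $D$ is \emph{inner uniform}: any $x,y\in D$ are joined in $D$ by a curve of length at most $C_1\rho(x,y)$, all of whose points $z$ satisfy $\rho_E(z,\partial D)\ge C_2\rho(z,x)\rho(z,y)/\rho(x,y)$. Let $\bar D$ be the completion of $(D,\rho)$, with $m(\bar D\setminus D):=0$. From now on $B(x,r)$ is the open ball of $(\bar D,\rho)$, $V(x,r)$ is its measure, and $\rho_x:=\rho(x,\cdot)$. The reflected form is
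$$\sE^c(u,v):=\int_D\Gamma(u,v)\,dm,$$
and its domain $\sF$ consists of the $u\in L^2(D;m)$ that are locally in $\sF^0$ on $D$ and have $\sE^c(u)<\infty$.

The next theorem of Gyrya and Saloff-Coste \cite[Proposition 2.21, Lemma 3.9, Theorems 3.10 and 3.13, Corollary 3.31]{GS} involves no jumps. It is the starting point of \cite{CKKW} as well. Apart from textbook facts on semigroups and Dirichlet forms \cite{FOT}, it is the only result that we use without proof.

\begin{theorem}\label{T:GS}
The space $(\bar D,\rho)$ is a complete locally compact length space, hence geodesic, and $(\sE^c,\sF)$ is a strongly local regular Dirichlet form on $L^2(\bar D;m)$. Compactly supported Lipschitz functions $f$ belong to $\sF$ and satisfy $\Gamma(f)\le{\rm Lip}(f)^2$. For all $x\in\bar D$, $r>0$ and $f\in\sF$,
\begin{gather}
V(x,2r)\le C_3V(x,r),\tag{VD}\\
\min_{a\in\R}\int_{B(x,r)}(f-a)^2\,dm\le C_4r^2\int_{B(x,r)}\Gamma(f)\,dm.\tag{PI}
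\end{gather}
The semigroup $T_t$ of $(\sE^c,\sF)$ has a continuous kernel $p^0$, and for some $C=C(C_3,C_4)$,
\begin{equation}\label{e:gauss}
\frac{e^{-C\rho(x,y)^2/t}}{CV(x,\sqrt t)}\le p^0(t,x,y)\le\frac{Ce^{-\rho(x,y)^2/(Ct)}}{V(x,\sqrt t)},\qquad t>0,\ x,y\in\bar D.
\end{equation}
\end{theorem}

We add jumps by means of a symmetric measurable kernel $J\ge0$:
$$\sE(u,v):=\sE^c(u,v)+\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\,m(dx)\,m(dy),\qquad u,v\in\sF.$$
A \emph{scale function} is a strictly increasing $\phi$ on $[0,\infty)$ with $\phi(0)=0$, $\phi(1)=1$ and
\begin{equation}\label{e:phi}
C_5^{-1}(R/r)^{\alpha_*}\le\phi(R)/\phi(r)\le C_5(R/r)^{\alpha^*}\quad\text{for }0<r<R,
\end{equation}
where $0<\alpha_*\le\alpha^*<2$. Put $\phi_*(r):=\phi(r)$ for $r\le1$ and $\phi_*(r):=r^2$ for $r>1$. Then $\phi_*$ is doubling and $\phi_*(r)\ge cr^2$ for all $r$, while $\phi(r)\le Cr^2$ for $r\ge1/16$. We read $1/\infty$ as $0$ and $r^\infty$ as $\lim_{\beta\to\infty}r^\beta$.

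\begin{definition}
Let $\phi$ be a scale function and $\beta\in(0,\infty]$. The following conditions are required for all $x\ne y$ in $D$, with $r=\rho(x,y)$ and positive constants $\kappa_i$:
\begin{gather}
J(x,y)\le\frac{\kappa_1e^{-\kappa_2r^\beta}}{V(x,r)\phi(r)};\tag{$\bJ_{\phi,\beta,\le}$}\\
J(x,y)\ge\frac{\kappa_3e^{-\kappa_4r^\beta}}{V(x,r)\phi(r)};\tag{$\bJ_{\phi,\beta,\ge}$}\\
J(x,y)\le\frac{\kappa_5}{V(x,r)\phi_*(r)}\quad\text{and}\quad\int_{\{\rho_x>1\}}\rho(x,z)^2J(x,z)\,m(dz)\le\kappa_6.\tag{$\bJ_{\phi,0_+,\le}$}
\end{gather}
The symbol $0_+$ counts as smaller than every positive number.
\end{definition}

By summation over dyadic annuli, $(\bJ_{\phi,\beta,\le})$ implies $(\bJ_{\phi,0_+,\le})$. The estimates are expressed through the following functions of $(t,x,r)$, taken from \cite{CKKW}. Let $L:=1+\log^+(r/t)$ and
$$p^{(c)}:=\frac{e^{-r^2/t}}{V(x,\sqrt t)},\qquad
H_{\phi,0_+}:=\frac1{V(x,\sqrt t)}\wedge\Big(p^{(c)}+\frac1{V(x,\phi_*^{-1}(t))}\wedge\frac t{V(x,r)\phi_*(r)}\Big).$$
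For $\beta\in(0,\infty]$, let
$$H_{\phi,\beta}:=\begin{cases}
\dfrac1{V(x,\sqrt t)}\wedge\Big(p^{(c)}+\dfrac1{V(x,\phi^{-1}(t))}\wedge\dfrac{te^{-r^\beta}}{V(x,r)\phi(r)}\Big),&t\le1,\text{ and }\beta\le1\text{ or }r\le1,\\[3mm]
\dfrac t{V(x,r)\phi(r)}\exp\big(-(rL^{1-1/\beta}\wedge r^\beta)\big),&t\le1,\ \beta>1,\ r>1,\\[3mm]
V(x,\sqrt t)^{-1}\exp\big(-(r^\beta\wedge(r^2/t))\big),&t>1,\ \beta\le1,\\[2mm]
V(x,\sqrt t)^{-1}\exp\big(-(rL^{1-1/\beta}\wedge(r^2/t))\big),&t>1,\ \beta>1.
\end{cases}$$

We first construct the heat kernel.

\begin{theorem}\label{T:frame}
Under $(\bJ_{\phi,0_+,\le})$, the form $(\sE,\sF)$ is a regular Dirichlet form on $L^2(\bar D;m)$. It is associated with a conservative Feller process on $\bar D$ whose transition density $q$ is locally H\"older continuous on $(0,\infty)\times\bar D\times\bar D$. Moreover,
\begin{align}
q(t,x,y)&\le CH_{\phi,0_+}(t,x,c\rho(x,y))&&\text{for all }t,x,y,\label{e:U}\\
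q(t,x,y)&\ge c/V(x,\sqrt t)&&\text{if }\rho(x,y)\le3\sqrt t.\label{e:NL}
\end{align}
\end{theorem}

The result that we reprove is the main theorem of Chen, Kim, Kumagai and Wang \cite[Theorem 1.6]{CKKW}. They assume that $D$ is unbounded, which will not be needed.

\begin{theorem}\label{T:main}
Let $\phi_1,\phi_2$ be scale functions, and let $\beta_*\in\{0_+\}\cup(0,\infty]$ and $\beta^*\in(0,\infty]$ with $\beta_*\le\beta^*$. If $(\bJ_{\phi_1,\beta_*,\le})$ and $(\bJ_{\phi_2,\beta^*,\ge})$ hold, then for all $t>0$ and $x,y\in\bar D$,
$$c_1H_{\phi_2,\beta^*}(t,x,c_2\rho(x,y))\le q(t,x,y)\le c_3H_{\phi_1,\beta_*}(t,x,c_4\rho(x,y)).$$
The constants $c_i>0$ depend only on $C_1,\dots,C_4$ and on the parameters in the two conditions and in \eqref{e:phi}.
\end{theorem}

\begin{remark}
(i) Euclidean predecessors of Theorem \ref{T:main} are \cite{CK}, for diffusions with stable-like jumps, and \cite{CKK11}, for pure jump processes with exponential tails. The proof in \cite{CKKW}, which is the only one we know, draws its on-diagonal, exit time and near diagonal estimates from the stability theory of \cite{CKW1,CKW2,CKW3}, and H\"older continuity from \cite{CKK09}. It then applies a Davies-type theorem for killed processes \cite{CKKW2}, with separate computations for each range of $\beta$, and passes through exit probabilities to return to $q$. None of these tools is used below. The case of stable-like tails, which is a separate result in \cite{CKKW}, is not considered here.

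(ii) Later, Kassmann and Weidner \cite{KW} derived stable-like upper bounds on doubling spaces from De Giorgi iteration and Aronson's method. Chang, Gao and Song \cite{CGS} derived such bounds from an assumed on-diagonal bound by Nash iteration. Chen, Dai and Wang \cite{CDW} obtained two-sided bounds on $\R^d$ for diffusions with polynomial jump tails, using a weighted Poincar\'e inequality.
\end{remark}

In our approach all coercivity comes from the diffusion. The jump energy is an error term, which we control by two pointwise inequalities (Lemmas \ref{L:log} and \ref{L:weight}).
\begin{itemize}
\item Applied to $T_t$, Lemma \ref{L:log} gives a logarithmic Sobolev inequality in which the inhomogeneity of the volume costs a term linear in the distance. We cancel that term by letting the slope of an exponential weight grow with the exponent $p$. One integration then gives a pointwise bound (Proposition \ref{P:master}) that contains all the upper estimates, on and off the diagonal.
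\item Applied to the semigroup with jumps, the same lemma and the unweighted inequality (PI) give \eqref{e:NL}. Continuity is then a consequence of the lower bound rather than a prerequisite for it.
\end{itemize}

The underlying ideas are classical. Differentiating in $p$ is due to Gross \cite{Gr}, and combining this with exponential weights is due to Davies \cite{Da}; see \cite{CKS} for jumps. Lemma \ref{L:log} is the logarithmic estimate of Nash \cite{Na} and Moser \cite{Mo}, and it is also the inequality behind the Donsker--Varadhan formula \cite{DV}. The closest work to our upper bound is \cite{CGS}, which also uses weights depending on $p$ and also treats long jumps by applying the truncated semigroup to $1/V$. Formula \eqref{e:duh} is the analytic form of Meyer's construction, as used in \cite{BGK}. Conservativeness is proved in the manner of Gaffney \cite{Ga}, and continuity by a version of Nash's overlap argument \cite{Na,FS}. The chains in Section \ref{S:4} are those of \cite{CKK11,CKKW}.

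Section \ref{S:2} proves Theorem \ref{T:frame}. Sections \ref{S:3} and \ref{S:4} prove the upper and the lower bound of Theorem \ref{T:main}. The Appendix contains an elementary description of $H_{\phi,\beta}$.

\medskip
\noindent{\bf Notations.} The letters $c,C$ denote positive constants that may change at each occurrence and depend only on the data listed in Theorem \ref{T:main}. We write $f\simeq g$ if $cg\le f\le Cg$. Norms and the pairing $\la\cdot,\cdot\ra$ refer to $m$. A \emph{density} is a bounded function $f\ge0$ with $\int f\,dm=1$.

\section{General framework under condition $(\bJ_{\phi,0_+,\le})$}\label{S:2}

Throughout this section $(\bJ_{\phi,0_+,\le})$ is in force. By (VD) there is $\nu\ge1$ such that $V(o,\lam)\le C((\lam+\rho(o,x))/r)^\nu V(x,r)$ for $0<r\le\lam$. Hence
\begin{equation}\label{e:vol}
\frac1{V(x,r)}\le\frac{C(\lam/r)^\nu}{V(o,\lam)}\,e^{\nu\rho_o(x)/\lam},\qquad0<r\le\lam.
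\end{equation}
The integral of $1/V(x,\rho_x)$ over an annulus $\{r/2<\rho_x\le r\}$ is at most $C$. Summing over dyadic annuli, and using $\alpha^*<2$ and the moment condition, we get for all $\lam>0$
\begin{equation}\label{e:mom}
\int e^{-\rho_o/\lam}\,dm\le CV(o,\lam),\qquad
\int_{\{\rho_x\le\lam\}}\rho(x,y)^2J(x,y)\,m(dy)\le\frac{C\lam^2}{\phi_*(\lam)}\le C.
\end{equation}

\subsection{Energy inequalities and truncation}

\begin{lemma}\label{L:reg}
$(\sE,\sF)$ is a regular Dirichlet form.
\end{lemma}

\begin{proof}
The spectral theorem gives $\iint(u(x)-u(y))^2p^0(r^2,x,y)\,m(dx)\,m(dy)\le2r^2\sE^c(u)$. By \eqref{e:gauss}, $J(x,y)\le Cp^0(r^2,x,y)/\phi(r)$ when $r/2<\rho(x,y)\le r\le1$. So the jumps of size at most $1$ contribute at most $C\sum_{i\ge0}4^{-i}\phi(2^{-i})^{-1}\sE^c(u)\le C\sE^c(u)$ to $\sE(u)$. The other jumps contribute at most $C\|u\|_2^2$. Thus $\sE$ and $\sE^c$ define equivalent form norms on $\sF$, and $\sE$ is clearly Markovian.
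\end{proof}

Let $P_t$ be the semigroup of $\sE$. Let $\sE^\lam$ and $P^\lam_t$ be the form and the semigroup for the kernel $J\mathbf 1_{\{\rho\le\lam\}}$. This kernel and the zero kernel satisfy $(\bJ_{\phi,0_+,\le})$ with the same constants, so \emph{every result of this section for $P_t$ also holds for $P_t^\lam$, uniformly in $\lam$, and for $T_t$}. We extend the forms to $\sF+\R$ by ignoring constants, and we use the Leibniz and chain rules for $\Gamma$ \cite[Section 3.2]{FOT}. For $s>0$, the function $w=e^{-s\rho_o}$ belongs to $\sF$ and satisfies $\Gamma(w)\le s^2w^2$, as one sees by approximating it by $(w-\eps)^+$.

\begin{lemma}\label{L:log}
Let $0\le f\in L^2\cap L^\infty$, $\eta\in\sF\cap L^\infty$, $\delta>0$ and $h_\tau:=\log(P_\tau f+\delta)$. Then for $\tau>0$,
$$\partial_\tau\int\eta^2h_\tau\,dm\ge\frac12\int\eta^2\Gamma(h_\tau)\,dm-2\sE(\eta).$$
\end{lemma}

\begin{proof}
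With $U=P_\tau f+\delta$, the left side equals $-\sE(U,\eta^2/U)$. For the local part,
$$\Gamma(U,\eta^2/U)=2\eta\Gamma(h_\tau,\eta)-\eta^2\Gamma(h_\tau)\le2\Gamma(\eta)-\tfrac12\eta^2\Gamma(h_\tau).$$
For the jump part, the arithmetic-geometric mean inequality gives
\[
(U(x)-U(y))\Big(\frac{\eta(x)^2}{U(x)}-\frac{\eta(y)^2}{U(y)}\Big)\le(\eta(x)-\eta(y))^2.\qedhere
\]
\end{proof}

For $s\ge0$ and $\lam>0$ define
$$I(s,\lam):=\sup_{x\in D}\int_{\{\rho_x\le\lam\}}\rho(x,y)^2e^{2s\rho(x,y)}J(x,y)\,m(dy),\qquad\Lambda(s,\lam):=s^2(1+I(s,\lam)).$$
We have $I(s+a/\lam,\lam)\le e^{2a}I(s,\lam)$, and $I(s,\lam)\le C$ for $s\le1/\lam$ by \eqref{e:mom}. Therefore
\begin{equation}\label{e:shift}
\Lambda(s+a/\lam,\lam)\le C(a)\big(\Lambda(s,\lam)+\lam^{-2}\big),\qquad s,a\ge0.
\end{equation}

\begin{lemma}\label{L:weight}
Let $s>0$, $p\ge2$ and $w=e^{-s\rho_o}$. Let $u\in\sF+\R$ be bounded and non-negative, and put $g:=(wu)^{p/2}$. Then
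$$\sE^\lam(u,w^pu^{p-1})\ge\frac2p\sE^c(g)-2p\Lambda(s,\lam)\|g\|_2^2.$$
\end{lemma}

\begin{proof}
Put $v=wu$. The Leibniz rule and the Cauchy--Schwarz inequality give
\begin{align*}
\Gamma(u,w^pu^{p-1})&=(p-1)v^{p-2}\Gamma(v)-(p-2)v^{p-1}w^{-1}\Gamma(v,w)-v^pw^{-2}\Gamma(w)\\
&\ge\frac p2\big(v^{p-2}\Gamma(v)-s^2v^p\big)=\frac2p\Gamma(g)-\frac p2s^2g^2.
\end{align*}
For the jump part, order $x,y$ so that $w(y)=e^{-\delta}w(x)$ with $0\le\delta\le s\rho(x,y)$. With $a=u(x)$ and $b=u(y)$, the integrand is
$$w(x)^p(a-b)(a^{p-1}-e^{-p\delta}b^{p-1}).$$
It can be negative only if $a<b<e^{p\delta/(p-1)}a\le e^{2\delta}a$. In that case $b-a\le2\delta e^{2\delta}a$ and $a^{p-1}-e^{-p\delta}b^{p-1}\le p\delta a^{p-1}$. So the integrand is always at least $-2ps^2\rho(x,y)^2e^{2s\rho(x,y)}(g(x)^2+g(y)^2)$, and it remains to integrate.
\end{proof}

Let $\sJ f(x):=\int_{\{\rho_x>\lam\}}J(x,y)f(y)\,m(dy)$ and $N:=\sJ1$. By \eqref{e:mom}, $N\le C/\lam^2$, so $\sJ$ is bounded on every $L^p$ by symmetry. The generators of $P_t$ and $P_t^\lam$ differ by $\sJ-N$. Thus for $a\in\R$, Duhamel's formula reads
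\begin{equation}\label{e:duh0}
e^{at}P_t=P_t^\lam+\int_0^tP_\tau^\lam(\sJ-N+a)e^{a(t-\tau)}P_{t-\tau}\,d\tau.
\end{equation}
The choices $a=\|N\|_\infty$ and $a=0$ give, for $f\ge0$,
\begin{equation}\label{e:duh}
e^{-Ct/\lam^2}\int_0^tP_\tau^\lam\sJ P_{t-\tau}f\,d\tau\le P_tf\le P_t^\lam f+\int_0^tP_\tau^\lam\sJ P_{t-\tau}f\,d\tau.
\end{equation}

\begin{lemma}\label{L:cons}
$P_t1=1$.
\end{lemma}

\begin{proof}
Let $w=e^{-\rho_o}$, $\eta_n=1\wedge(n-\rho_o)^+$ and $u_\tau=1-P_\tau^\lam\eta_n$. Lemma \ref{L:weight} with $p=2$ gives
$$\partial_\tau\|wu_\tau\|_2^2=-2\sE^\lam(u_\tau,w^2u_\tau)\le8\Lambda(1,\lam)\|wu_\tau\|_2^2.$$
Since $\|wu_0\|_2\to0$ as $n\to\infty$, we get $P_t^\lam1=1$. Now apply \eqref{e:duh0} with $a=0$ to $f\in L^1\cap L^2$ and integrate over $\bar D$. As $\int(\sJ-N)g\,dm=0$ for $g\in L^1$, this gives $\int P_tf\,dm=\int f\,dm$.
\end{proof}

\subsection{Upper bound estimates}

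\begin{proposition}\label{P:gross}
Let $o\in\bar D$, $0<t\le\lam^2$, $s>0$, $p_0\ge2$ and $\bar s:=s+\nu/\lam$. For every measurable $f\ge0$,
$$\big\|e^{-\bar s\rho_o}P_t^\lam f\big\|_\infty\le\Big(\frac{C(\lam^2/t)^{\nu/2}}{V(o,\lam)}\Big)^{1/p_0}e^{4p_0t\Lambda(\bar s,\lam)}\,\big\|e^{-s\rho_o}f\big\|_{p_0}.$$
The constant $C$ does not depend on $o,t,\lam,s,p_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a logarithmic Sobolev inequality.} Let $0<\eps\le\lam^2$. Let $g\in\sF$ satisfy $\|g\|_2=1$ and $0\le g\le be^{-s\rho_o}$ for some $b$. By the Cauchy--Schwarz inequality, \eqref{e:gauss} and \eqref{e:vol},
$$(T_\eps g)(x)^2\le p^0(2\eps,x,x)\le M(\eps)e^{\nu\rho_o(x)/\lam},\qquad\text{where }M(\eps):=\frac{C(\lam^2/\eps)^{\nu/2}}{V(o,\lam)}.$$
Lemma \ref{L:log} for $T_\tau$, with $f=\eta=g$, gives $\int g^2\log(g+\delta)\,dm\le2\eps\sE^c(g)+\int g^2\log(T_\eps g+\delta)\,dm$. Insert the bound on $T_\eps g$ and let $\delta\to0$ to obtain
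\begin{equation}\label{e:LS}
\int g^2\log g^2\,dm\le4\eps\sE^c(g)+\log M(\eps)+\frac\nu\lam\int\rho_og^2\,dm.
\end{equation}

\emph{Step 2: integration.} By monotone convergence we may assume that $0\ne f\in L^2\cap L^\infty$. For $0\le\tau<t$ put
$$p=p_0(1-\tau/t)^{-1/2},\qquad\sigma=s+\frac\nu\lam\Big(\frac1{p_0}-\frac1p\Big)\in[s,\bar s],$$
and let $u=P_\tau^\lam f$, $w=e^{-\sigma\rho_o}$ and $g=(wu/\|wu\|_p)^{p/2}$. The map $\tau\mapsto u$ is bounded in $L^\infty$, continuous in $L^2$, and $C^1$ in $L^2$ for $\tau>0$. Since $w$ decays exponentially, we may differentiate under the integral sign:
$$\partial_\tau\log\|wu\|_p=\frac{p'}{p^2}\int g^2\log g^2\,dm-\sigma'\int\rho_og^2\,dm-\frac{\sE^\lam(u,w^pu^{p-1})}{\|wu\|_p^p}.$$
Apply \eqref{e:LS} with $\eps=t-\tau$ to the first term and Lemma \ref{L:weight} to the last. The terms $\sE^c(g)$ cancel because $4(t-\tau)p'/p^2=2/p$. The terms $\int\rho_og^2\,dm$ cancel because $\sigma'=(\nu/\lam)p'/p^2$. What is left is
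$$\partial_\tau\log\|wu\|_p\le\frac{p'}{p^2}\log M(t-\tau)+2p\Lambda(\bar s,\lam).$$
With the substitution $\xi=(1-\tau/t)^{1/2}$, the integral of the right side over $(0,t)$ equals
$$\frac1{p_0}\int_0^1\log M(t\xi^2)\,d\xi+4p_0t\Lambda(\bar s,\lam)=\frac{\nu+\log M(t)}{p_0}+4p_0t\Lambda(\bar s,\lam).$$
So $\limsup_{\tau\uparrow t}\|wu\|_p$ is at most the asserted bound. Finally, $\int_Ue^{-\bar s\rho_o}u\,dm\le m(U)^{1-1/p}\|wu\|_p$ for every bounded Borel set $U$. Letting $\tau\uparrow t$, so that $p\to\infty$, completes the proof.
\end{proof}

To avoid exceptional sets, put
$$\bar q(t,x,y):=\lim_{\eps\downarrow0}\sup\big\{\la f,P_tg\ra: f,g\text{ are densities supported in }B(x,\eps),B(y,\eps)\text{ respectively}\big\}.$$
If $\bar q(t,\cdot,\cdot)$ is finite everywhere, then $P_t$ is locally bounded from $L^1$ to $L^\infty$. It then has a symmetric kernel $q(t,\cdot,\cdot)$, and $q\le\bar q$ a.e.\ by a countable covering. If this kernel is continuous, then $q=\bar q$ everywhere. We also set
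$$j(\lam):=\sup_{\rho(z,z')>\lam}V(z,\lam)J(z,z')\le C/\phi_*(\lam).$$

\begin{proposition}\label{P:master}
There are constants $C,K_0$ such that for all $x,y\in\bar D$, $0<t\le\lam^2$ and $s\ge0$,
\begin{equation}\label{e:master}
\bar q(t,x,y)\le\frac C{V(x,\lam)}\Big[\Big(\frac{\lam^2}t\Big)^{\nu/2}e^{-s\rho(x,y)+K_0t\Lambda(s,\lam)}+tj(\lam)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Put $s_i=s+i\nu/\lam$ for $i=1,2$. Let $f,g$ be densities supported in $B(x,1/s_2)$ and $B(y,1/s_2)$. We test the upper bound in \eqref{e:duh} for $P_tg$ against $f$.

The dual form of Proposition \ref{P:gross}, with $p_0=2$ and $o=x$, gives
$$\big\|e^{s_1\rho_x}P_{t/2}^\lam f\big\|_2\le\frac{C(\lam^2/t)^{\nu/4}}{V(x,\lam)^{1/2}}\,e^{4t\Lambda(s_2,\lam)}.$$
The same holds for $g$ and $y$. Since $\rho_x+\rho_y\ge\rho(x,y)$, the Cauchy--Schwarz inequality yields
$$\la f,P_t^\lam g\ra=\la P_{t/2}^\lam f,P_{t/2}^\lam g\ra\le\frac{C(\lam^2/t)^{\nu/2}}{(V(x,\lam)V(y,\lam))^{1/2}}\,e^{-s_1\rho(x,y)+8t\Lambda(s_2,\lam)}.$$
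By \eqref{e:vol}, \eqref{e:shift} and $t\le\lam^2$, this is bounded by the first term of \eqref{e:master}.

Next, $\|P_{t-\tau}g\|_1\le1$ and \eqref{e:vol} give
$$\sJ P_{t-\tau}g\le\frac{j(\lam)}{V(\cdot,\lam)}\le\frac{Cj(\lam)}{V(x,\lam)}\,e^{\nu\rho_x/\lam}.$$
Apply Proposition \ref{P:gross} to the function $e^{\nu\rho_x/\lam}$ at time $\tau\le\lam^2$, with slope $(\nu+1)/\lam$ and $p_0=2+\log(\lam^2/\tau)$. Then $(\lam^2/\tau)^{1/p_0}\le e$. By \eqref{e:shift}, $p_0\tau\Lambda((2\nu+1)/\lam,\lam)\le Cp_0\tau/\lam^2\le C$. By \eqref{e:mom}, $\|e^{-\rho_x/\lam}\|_{p_0}^{p_0}\le CV(x,\lam)$. Hence $P_\tau^\lam e^{\nu\rho_x/\lam}\le C$ on $B(x,\lam)$, which contains the support of $f$. Integration in $\tau$ gives the second term of \eqref{e:master}.
\end{proof}

It remains to choose $\lam$ and $s$. Taking $\lam=\sqrt t$ and $s=0$ gives
\begin{equation}\label{e:diag}
\bar q(t,x,y)\le C/V(x,\sqrt t).
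\end{equation}
Fix $k:=8\nu+16$ and suppose that $r:=\rho(x,y)>k\sqrt t$. Taking $\lam=r/k$ gives
\begin{equation}\label{e:off}
\bar q(t,x,y)\le\frac C{V(x,r)}\Big[\Big(\frac{r^2}t\Big)^{\nu/2}\Theta+tj(r/k)\Big],\qquad\Theta:=\inf_{s\ge0}e^{-sr+K_0t\Lambda(s,r/k)}.
\end{equation}
Let $\theta:=t/\phi_*(\lam)$, so that $\theta\simeq t/\phi_*(r)\le Ct/r^2\le C$. Choose
$$s=\frac r{2K_0t}\wedge\frac{\log^+(1/\theta)}{4\lam}.$$
Then $K_0ts^2\le sr/2$, and \eqref{e:mom} gives $ts^2I(s,\lam)\le C(s\lam)^2e^{2s\lam}\theta\le Ce^{4s\lam}\theta\le C$. As $k/8=\nu+2$, we obtain
\begin{equation}\label{e:Theta}
\Theta\le Ce^{-sr/2}\le C\big(e^{-cr^2/t}+\theta^{\nu+2}\big)\le C(t/r^2)^{\nu+2}.
\end{equation}
Now $(r^2/t)^{\nu/2}\theta^{\nu+2}\le C\theta$ and $tj(\lam)\le C\theta$. So the middle bound in \eqref{e:Theta} yields
\begin{equation}\label{e:U0}
\bar q(t,x,y)\le C\Big(\frac{e^{-cr^2/t}}{V(x,\sqrt t)}+\frac t{V(x,r)\phi_*(r)}\Big).
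\end{equation}
For $r\le k\sqrt t$ this holds as well, by \eqref{e:diag}. In particular the kernel $q$ exists, and
\begin{equation}\label{e:tail}
\bar q(t,x,y)\le\frac{Ct}{r^2V(x,r)}\qquad\text{for }r\ge\sqrt t.
\end{equation}
Summing over dyadic annuli, we find a constant $K_1$ such that
\begin{equation}\label{e:first}
\int\rho(x,y)q(t,x,y)\,m(dy)\le K_1\sqrt t\qquad\text{for a.e. }x.
\end{equation}

\subsection{Near diagonal lower bound estimates and continuity}

\begin{proposition}\label{P:NL}
For all $o\in\bar D$ and $t>0$, we have $q(t,\cdot,\cdot)\ge c/V(o,\sqrt t)$ a.e.\ on $B(o,4\sqrt t)\times B(o,4\sqrt t)$.
\end{proposition}

\begin{proof}
Let $R=(4+2K_1)\sqrt t$, $B=B(o,R)$ and $Q=[t/4,3t/4]\times B$. Write $|\cdot|$ for the measure $d\tau\,dm$. Take a density $f$ supported in $B(o,4\sqrt t)$ and put $u_\tau=m(B)P_\tau f$. For $\tau\in[t/4,3t/4]$ we have $u_\tau\le C$ by \eqref{e:diag}. We also have $\int_Bu_\tau\,dm\ge m(B)/2$ by Lemma \ref{L:cons} and \eqref{e:first}. Hence
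\begin{equation}\label{e:mass}
m(B\cap\{u_\tau\ge1/4\})\ge c\,m(B).
\end{equation}

Let $0<\delta\le1/64$, $h_\tau=\log(u_\tau+\delta)$ and $\eta=1\wedge(2-\rho_o/R)^+$. By \eqref{e:mom}, $\sE(\eta)\le Cm(B)/t$. Since $\log\delta\le h_\tau\le C$, integrating Lemma \ref{L:log} over $[t/4,3t/4]$ gives
$$\int_Q\Gamma(h_\tau)\,dm\,d\tau\le Cm(B)\log(1/\delta).$$
If $u_\tau(z)\le\delta$ and $u_\tau(z')\ge1/4$, then $h_\tau(z')-h_\tau(z)\ge\log\frac1{8\delta}\ge\frac12\log\frac1\delta$. So \eqref{e:mass} and (PI) imply
$$m(B\cap\{u_\tau\le\delta\})\log^2\frac1\delta\le\frac C{m(B)}\iint_{B\times B}(h_\tau(z)-h_\tau(z'))^2\,m(dz)\,m(dz')\le Ct\int_B\Gamma(h_\tau)\,dm.$$
Integrating in $\tau$, we get $|Q\cap\{u\le\delta\}|\le C|Q|/\log(1/\delta)$. Fix $\delta$ so small that this is at most $|Q|/4$.

Let $g$ be a second density supported in $B(o,4\sqrt t)$. The set $Q$ is invariant under $\tau\mapsto t-\tau$. Therefore $P_\tau f$ and $P_{t-\tau}g$ both exceed $\delta/m(B)$ on at least half of $Q$, and
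\[
\la f,P_tg\ra=\frac2t\int_{t/4}^{3t/4}\la P_\tau f,P_{t-\tau}g\ra\,d\tau\ge\frac{\delta^2}{2m(B)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:holder}
There is $\gamma>0$ such that for $f\in L^\infty$, $t>0$ and a.e.\ $(x,y)$,
$$|P_tf(x)-P_tf(y)|\le C\big(\rho(x,y)/\sqrt t\,\big)^\gamma\|f\|_\infty.$$
\end{proposition}

\begin{proof}
For $g\in L^\infty$ and $r>0$ put
$$[g]_r:=\operatorname*{ess\,sup}_{x,y}\frac{|g(x)-g(y)|}{1+\rho(x,y)/r}.$$
The following holds for a.e.\ $(x,y)$. Let $\mu_+$ and $\mu_-$ be the positive and negative parts of the measure $(q(r^2,x,z)-q(r^2,y,z))\,m(dz)$. By Lemma \ref{L:cons} they have the same mass $a\le1$. By Proposition \ref{P:NL}, there is a constant $c_0\in(0,1/2]$ such that $a\le1-c_0$ when $\rho(x,y)\le r$. Let $K:=2(1+2K_1)/c_0$. If $a>0$, the triangle inequality and \eqref{e:first} give
\begin{align*}
|P_{r^2}g(x)-P_{r^2}g(y)|&=\frac1a\Big|\iint(g(z)-g(z'))\,\mu_+(dz)\,\mu_-(dz')\Big|\\
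&\le[g]_{Kr}\Big(a+\frac{\rho(x,y)+2K_1r}{Kr}\Big)\le[g]_{Kr}\Big(a+\frac{c_0}2\Big(1\vee\frac{\rho(x,y)}r\Big)\Big).
\end{align*}
If $a=0$, the left side vanishes. Considering $\rho(x,y)\le r$ and $\rho(x,y)>r$ separately, we see that
$$[P_{r^2}g]_r\le(1-c_0/2)[g]_{Kr}.$$
Apply this with $r=r_i:=K^{-i}\sqrt t$ for $i=n,\dots,1$. Since $\sum_{i\ge1}r_i^2\le t$, we obtain $[P_tf]_{r_n}\le2(1-c_0/2)^n\|f\|_\infty$ for all $n\ge0$. The assertion follows with $K^{-\gamma}=1-c_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:frame}]
For a.e.\ $x$ we have $q(t,x,\cdot)=P_{t/2}[q(t/2,x,\cdot)]$. So by \eqref{e:diag} and Proposition \ref{P:holder},
$$|q(t,x,y)-q(t,x,y')|\le\frac C{V(x,\sqrt t)}\Big(\frac{\rho(y,y')}{\sqrt t}\Big)^\gamma\qquad\text{for a.e. }(x,y,y').$$
By symmetry, the same holds in the first variable. Averaging over shrinking balls produces a locally H\"older continuous version of $q(t,\cdot,\cdot)$, and this version equals $\bar q$. Now \eqref{e:NL} follows from Proposition \ref{P:NL}, and \eqref{e:U} follows from \eqref{e:diag}, \eqref{e:U0} and Lemma \ref{L:H}(i). The bound \eqref{e:first} holds for every $x$.

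By \eqref{e:diag}, \eqref{e:tail} and dominated convergence, the identity $\int q(t,x,y)\,m(dy)=1$ and the Chapman--Kolmogorov equation hold at all points. For $t>2\eps$ we have $q(t,x,y)=\la P_{t-2\eps}[q(\eps,x,\cdot)],q(\eps,y,\cdot)\ra$, and $\|q(\eps,x,\cdot)\|_2^2\le C/V(x,\sqrt\eps)$. So the spectral theorem shows that $q$ is locally Lipschitz in $t$, locally uniformly in $(x,y)$.

By \eqref{e:tail} and symmetry, $P_t$ maps $C_c(\bar D)$ into the continuous functions vanishing at infinity. By \eqref{e:first}, $|P_tf-f|\le K_1\sqrt t\,{\rm Lip}(f)$ for bounded Lipschitz $f$. Hence $P_t$ is a conservative Feller semigroup. Regularity of the form is Lemma \ref{L:reg}.
\end{proof}

\section{Upper bound estimates under $(\bJ_{\phi_1,\beta_*,\le})$}\label{S:3}

For $\beta_*=0_+$, the upper bound of Theorem \ref{T:main} is \eqref{e:U}. For the other cases, recall that $L=1+\log^+(r/t)$, and put
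$$G(t,x,r):=\frac t{r^2V(x,r)},\qquad
\Psi_\beta(t,r):=\begin{cases}(r^2/t)\wedge r^\beta,&0<\beta\le1,\\
(r^2/t)\wedge r^\beta\wedge rL^{1-1/\beta},&1<\beta<\infty,\\
(r^2/t)\wedge rL,&\beta=\infty.\end{cases}$$
It is immediate that
\begin{equation}\label{e:mono}
r\mapsto\Psi_\beta(t,r)/r^{\beta\wedge1}\quad\text{is non-decreasing.}
\end{equation}
Lemma \ref{L:H} shows that, up to constants, $H_{\phi,\beta}$ is $H_{\phi,0_+}$ for $r\le1\vee\sqrt t$, and lies between $Ge^{-\Psi_\beta}$ and $Ge^{-\Psi_\beta/2}$ for larger $r$.

\begin{theorem}\label{T:upper}
If $(\bJ_{\phi,\beta,\le})$ holds with $\beta\in(0,\infty]$, then $q(t,x,y)\le CH_{\phi,\beta}(t,x,c\rho(x,y))$ for all $t,x,y$.
\end{theorem}

\begin{proof}
Write $r=\rho(x,y)$ and $\Psi=\Psi_\beta(t,r)$. We first show that for some constant $c_1>0$,
\begin{equation}\label{e:farU}
q(t,x,y)\le CG(t,x,r)e^{-c_1\Psi}\qquad\text{if }r>k(1\vee\sqrt t).
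\end{equation}
Let $\lam=r/k>1$. For every $\beta$ we take $s=\eps\Psi/r$, where $\eps\in(0,1)$ is a small constant. Note that $s\le\eps((r/t)\wedge L)$. If $\eps$ is small enough, then for every jump size $\xi\le\lam$:
\begin{itemize}
\item if $\beta\le1$, then $2s\xi\le2\eps r^{\beta-1}\xi\le\kappa_2\xi^\beta/2$;
\item if $1<\beta<\infty$, then Young's inequality gives $2s\xi\le\kappa_2\xi^\beta/2+Cs^{\beta/(\beta-1)}\le\kappa_2\xi^\beta/2+L/2$;
\item if $\beta=\infty$, then only $\xi\le1$ occurs, and $2s\xi\le L/2$.
\end{itemize}
Summation over dyadic annuli therefore gives $I(s,\lam)\le Ce^{L/2}\le C(1\vee(r/t))^{1/2}$ in all three cases. After decreasing $\eps$ once more, we get
$$K_0t\Lambda(s,\lam)\le C\eps sr\cdot\frac tr\Big(\frac rt\wedge L\Big)\Big(1\vee\frac rt\Big)^{1/2}\le2C\eps sr\le\frac{sr}2.$$
Thus $\Theta\le e^{-\eps\Psi/2}$ in \eqref{e:off}. The geometric mean of this bound and the last bound in \eqref{e:Theta} is
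$$\Theta\le C(t/r^2)^{\nu/2+1}e^{-\eps\Psi/4}.$$
Moreover, $j(\lam)\le Ce^{-\kappa_2\lam^\beta}\le Cr^{-2}e^{-c\Psi}$ if $\beta<\infty$, and $j(\lam)=0$ if $\beta=\infty$. So \eqref{e:off} gives \eqref{e:farU}.

Now fix $a\in(0,1/k]$ with $a^{\beta\wedge1}\le c_1$ and with $a$ at most the constant $c$ in \eqref{e:U}. The function $H_{\phi,0_+}$ is non-increasing in $r$. So if $ar\le1\vee\sqrt t$, then \eqref{e:U} and Lemma \ref{L:H}(ii) give $q(t,x,y)\le CH_{\phi,\beta}(t,x,ar)$. Otherwise \eqref{e:farU}, \eqref{e:mono} and Lemma \ref{L:H}(iii) give
\[
q(t,x,y)\le CG(t,x,ar)e^{-\Psi_\beta(t,ar)}\le CH_{\phi,\beta}(t,x,ar).\qedhere
\]
\end{proof}

\section{Lower bound estimates under $(\bJ_{\phi_1,0_+,\le})$ and $(\bJ_{\phi_2,\beta^*,\ge})$}\label{S:4}

In this section the two conditions of the title hold. We write $\phi=\phi_2$, $\beta=\beta^*\in(0,\infty]$ and $r=\rho(x,y)$.

We will use the following chaining principle. Let $n\ge1$ be an integer, and let $\ell=r/n>0$ and $a>0$. Then
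\begin{equation}\label{e:chain}
q(t/n,z,z')\ge\frac a{V(z,\ell)}\ \text{ whenever }\ \frac\ell2\le\rho(z,z')\le2\ell\quad\Longrightarrow\quad q(t,x,y)\ge\frac{(ca)^n}{V(x,\ell)}.
\end{equation}
To see this, divide a geodesic from $x$ to $y$ into $n$ equal parts by points $x_i$. In the Chapman--Kolmogorov equation, restrict the $i$-th variable to $B(x_i,\ell/4)$ and use (VD).

\begin{proposition}
There is a constant $K_2$ such that
\begin{align}
q(t,x,y)&\ge\frac{ce^{-K_2r^2/t}}{V(x,\sqrt t)}&&\text{for all }t,x,y,\label{e:LG}\\
q(t,x,y)&\ge\frac{ct\,e^{-\kappa_4(2r)^\beta}}{V(x,r)\phi(r)}&&\text{if }r\ge3\sqrt t.\label{e:LJ}
\end{align}
\end{proposition}

\begin{proof}
For $r\le\sqrt t$, \eqref{e:LG} is contained in \eqref{e:NL}. For $r>\sqrt t$, take $n=\lceil r^2/t\rceil$. Then $t/(2n)\le\ell^2\le t/n$, so by \eqref{e:NL} we can apply \eqref{e:chain} with $a=c$. This proves \eqref{e:LG}.

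For \eqref{e:LJ}, take $\lam=\sqrt t$ and densities $f,g$ supported in $B(x,\lam/2)$ and $B(y,\lam/2)$. Let $\tau\in[t/3,2t/3]$. Since \eqref{e:NL} holds for both semigroups,
$$P_\tau^\lam f\ge c/V(x,\lam)\ \text{ on }B(x,\lam),\qquad P_{t-\tau}g\ge c/V(y,\lam)\ \text{ on }B(y,\lam).$$
The distance between points of these two balls lies in $(\lam,2r)$. So \eqref{e:duh} and $(\bJ_{\phi,\beta,\ge})$ give
$$\la f,P_tg\ra\ge c\int_{t/3}^{2t/3}\la P_\tau^\lam f,\sJ P_{t-\tau}g\ra\,d\tau\ge\frac{ct\,e^{-\kappa_4(2r)^\beta}}{V(x,r)\phi(r)}.$$
Now shrink the supports of $f$ and $g$ to $x$ and $y$.
\end{proof}

\begin{theorem}\label{T:lower}
For all $t,x,y$ we have $q(t,x,y)\ge cH_{\phi,\beta}(t,x,C\rho(x,y))$.
\end{theorem}

\begin{proof}
We first show that for some constant $K_3$,
\begin{equation}\label{e:farL}
q(t,x,y)\ge cG(t,x,r)e^{-K_3\Psi_\beta(t,r)}\qquad\text{if }r>\tfrac14(1\vee\sqrt t).
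\end{equation}
It suffices to prove $q(t,x,y)\ge cG(t,x,r)e^{-CF}$ for each term $F$ of the minimum that defines $\Psi_\beta$.

(a) Let $F=r^2/t$. Use \eqref{e:LG} and $G(t,x,r)\le C/V(x,\sqrt t)$.

(b) Let $F=r^\beta$ with $\beta<\infty$. If $r<3\sqrt t$, use (a). Otherwise use \eqref{e:LJ} and $\phi(r)\le Cr^2$.

(c) Let $F=rL^{1-1/\beta}$ with $\beta\in(1,\infty]$. If $r\le288t$, then $r^2/t\le288F$ and (a) applies. Put $\ell_0=L^{1/\beta}/4$. If $r\le\ell_0$, then $\beta<\infty$ and $r^\beta\le F$, so (b) applies. In the remaining case take $n=\lceil r/\ell_0\rceil$. Then
$$1/8\le\ell\le\ell_0,\qquad t/n=\ell t/r\le\ell^2/36,\qquad(4\ell)^\beta\le L,\qquad nL\le8F.$$
Also $t/r\ge e^{-L}$ and $\ell\le L$. So for $\ell/2\le\rho(z,z')\le2\ell$, the bound \eqref{e:LJ} applies and gives
$$q(t/n,z,z')\ge\frac{c(t/n)e^{-\kappa_4L}}{V(z,\ell)\ell^2}=\frac{c(t/r)e^{-\kappa_4L}}{V(z,\ell)\ell}\ge\frac{e^{-CL}}{V(z,\ell)}.$$
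By \eqref{e:chain}, $q(t,x,y)\ge e^{-CF}/V(x,r)$. Since $t/r^2\le16$, this completes the proof of \eqref{e:farL}.

Fix $A\ge4$ with $A^2\ge K_2$ and $A^{\beta\wedge1}\ge2K_3$. If $r>\frac14(1\vee\sqrt t)$, then \eqref{e:farL}, \eqref{e:mono} and Lemma \ref{L:H}(iii) give
$$q(t,x,y)\ge cG(t,x,Ar)e^{-\Psi_\beta(t,Ar)/2}\ge cH_{\phi,\beta}(t,x,Ar).$$
Otherwise, either $r\le3\sqrt t$ or $3\sqrt t<r\le1/4$. Using \eqref{e:NL} in the first case, and the sum of \eqref{e:LG} and \eqref{e:LJ} in the second, we get $q(t,x,y)\ge cH_{\phi,0_+}(t,x,Ar)$. Lemma \ref{L:H}(iv) finishes the proof.
\end{proof}

Theorem \ref{T:main} follows from Theorems \ref{T:frame}, \ref{T:upper} and \ref{T:lower}.

\section{Appendix: the functions $H_{\phi,\beta}$}

\begin{lemma}\label{L:H}
Let $\beta\in(0,\infty]$. With all functions evaluated at $(t,x,r)$, the following hold.
\begin{itemize}
\item[\rm(i)] $H_{\phi,0_+}\simeq V(x,\sqrt t)^{-1}\wedge\big(p^{(c)}+t/(V(x,r)\phi_*(r))\big)$.
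\item[\rm(ii)] If $r\le1\vee\sqrt t$, then $H_{\phi,\beta}\simeq H_{\phi,0_+}$.
\item[\rm(iii)] If $r>1\vee\sqrt t$, then $cGe^{-\Psi_\beta}\le H_{\phi,\beta}\le CGe^{-\Psi_\beta/2}$.
\item[\rm(iv)] $H_{\phi,\beta}\le CH_{\phi,0_+}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from (VD) and $\phi_*^{-1}(t)\le C\sqrt t$.

(ii) If $t\le1$, the two definitions differ only by the factor $e^{-r^\beta}\in[1/e,1]$ in one term. If $t>1$, both functions are comparable to $1/V(x,\sqrt t)$.

(iii) Write $\Psi=\Psi_\beta$. Suppose first that $t>1$. Then $L\le r$, so $rL^{1-1/\beta}\le r^\beta$ when $\beta>1$. Hence $H_{\phi,\beta}=e^{-\Psi}/V(x,\sqrt t)$ for every $\beta$. Since $\Psi\ge(r^2/t)^{(\beta\wedge1)/2}$,
$$G\le1/V(x,\sqrt t)\le C(r^2/t)^{1+\nu/2}G\le CGe^{\Psi/2},$$
which is the claim.

Suppose now that $t\le1<r$, and put $b=te^{-\Psi}/(V(x,r)\phi(r))$. Since $1\le\phi(r)\le Cr^2$ and $\Psi\ge r^{\beta\wedge1}$, we have $cGe^{-\Psi}\le b\le CGe^{-\Psi/2}$. If $\beta>1$, then $L\le r/t$ shows that $H_{\phi,\beta}=b$. If $\beta\le1$, then $\Psi=r^\beta$ and $b\le1/V(x,1)$, so $b\le H_{\phi,\beta}\le b+p^{(c)}$. Finally, $p^{(c)}\le CGe^{-r^2/(2t)}\le CGe^{-\Psi/2}$.

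(iv) For $r\le1\vee\sqrt t$ use (ii). For larger $r$, (i) gives $H_{\phi,0_+}\ge cG$, and (iii) applies.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGK} M.~T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time. \emph{J. Reine Angew. Math.} 626 (2009).

\bibitem{CKS} E.~A. Carlen, S. Kusuoka and D.~W. Stroock, Upper bounds for symmetric Markov transition functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).

\bibitem{CGS} D. Chang, J. Gao and Y. Song, The Davies method for heat kernel upper bounds of Dirichlet forms on doubling metric measure spaces. arXiv:2612.46928.

\bibitem{CDW} Z.-Q. Chen, K. Dai and J. Wang, Two-sided heat kernel estimates for symmetric diffusions with general polynomial jump tails. arXiv:2612.43332.

\bibitem{CKK09} Z.-Q. Chen, P. Kim and T. Kumagai, On heat kernel estimates and parabolic Harnack inequality for jump processes on metric measure spaces. \emph{Acta Math. Sin. (Engl. Ser.)} 25 (2009).

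\bibitem{CKK11} Z.-Q. Chen, P. Kim and T. Kumagai, Global heat kernel estimates for symmetric jump processes. \emph{Trans. Amer. Math. Soc.} 363 (2011).

\bibitem{CKKW2} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Heat kernel upper bounds for symmetric Markov semigroups. \emph{J. Funct. Anal.} 281 (2021); arXiv:2010.05414.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Heat kernels for reflected diffusions with jumps on inner uniform domains. \emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:2103.03381. Our numbering follows the arXiv version.

\bibitem{CK} Z.-Q. Chen and T. Kumagai, A priori H\"older estimate, parabolic Harnack principle and heat kernel estimates for diffusions with jumps. \emph{Rev. Mat. Iberoam.} 26 (2010).

\bibitem{CKW1} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of heat kernel estimates for symmetric non-local Dirichlet forms. \emph{Mem. Amer. Math. Soc.} 271 (2021).

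\bibitem{CKW2} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms. \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem{CKW3} Z.-Q. Chen, T. Kumagai and J. Wang, Heat kernel estimates and parabolic Harnack inequalities for symmetric Dirichlet forms. \emph{Adv. Math.} 374 (2020).

\bibitem{Da} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987).

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28 (1975).

\bibitem{FS} E.~B. Fabes and D.~W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash. \emph{Arch. Rational Mech. Anal.} 96 (1986).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

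\bibitem{Ga} M.~P. Gaffney, The conservation property of the heat equation on Riemannian manifolds. \emph{Comm. Pure Appl. Math.} 12 (1959).

\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975).

\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque} 336 (2011).

\bibitem{KW} M. Kassmann and M. Weidner, Upper heat kernel estimates for nonlocal operators via Aronson's method. arXiv:2111.06744.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964).

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).

\end{thebibliography}

\end{document}
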